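\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,tabularx}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\NonG}{\operatorname{NG}_w}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

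\title{What Does It Cost to Learn a Whole Causal Graph?\\
The Minimax Sample Complexity of LiNGAM in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sample size needed to recover the graph of a well-conditioned
linear non-Gaussian acyclic model on $p$ variables. Suppose that every edge has
weight at least $\beta$ in absolute value, that the standardized disturbances
are at distance at least $\nu$ from the Gaussian law, and that the disturbance
scales belong to $[\underline\sigma,\overline\sigma]$. Exact recovery with
probability $1-\delta$ is possible with, and requires,
\[
 N_p^\star(\beta,\nu,\delta)\asymp\frac{\log(p/\delta)}{d_\beta^2+\beta^2\nu^2}
 \quad\text{observations},\qquad
 d_\beta=\bigl[\beta^2-1+\underline\sigma^2/\overline\sigma^2\bigr]_+ .
\]
Jin recently proved this for two variables, small $\beta$ and sub-Gaussian
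disturbances. Our theorem covers every $p$ and every admissible $\beta$, and the
rate has no in-degree factor. We assume neither faithfulness nor a population
dependence gap, and one disturbance on each directed path may be Gaussian. Only
four moments are needed, and we show that no lower moment suffices.
\end{abstract}

\tableofcontents

\section{Introduction}

How much data does it take to find all the arrows in a linear causal system? In
the linear non-Gaussian acyclic model (LiNGAM), the observed vector solves
\[
 X=BX+e,
\]
where the nonzero entries of $B$ form a directed acyclic graph and the
coordinates of $e$ are independent. The law of $X$ determines the graph when at
most one disturbance is Gaussian \cite{Shimizu06}. It also does so when the
disturbances have a common variance \cite{PB14}. The first mechanism weakens as
the disturbances approach the Gaussian law, the second as their variances
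spread, and both as the edges become faint.

For a single edge, Jin \cite{Jin} measured these effects exactly. With edge
strength $\beta$, non-Gaussianity margin $\nu$ and a scale signal $d_\beta$,
choosing between $X\to Y$ and $Y\to X$ takes of order
$\log(1/\delta)/(d_\beta^2+\beta^2\nu^2)$ observations. That theorem concerns
small $\beta$ and $\nu$ and two sub-Gaussian disturbances, both separated from
the Gaussian law. It is presented as a first step toward a law for general
LiNGAM in the same parameters.

We prove the general law for models with bounded condition number:
\[
 N_p^\star(\beta,\nu,\delta)\asymp
 \frac{\log(p/\delta)}{d_\beta^2+\beta^2\nu^2}.
\]
This is the cost of orienting $p/2$ disjoint edges. Colliders, cancelling paths
and large parent sets change only the constant.

A union bound over bivariate tests does not give this rate. A node may have of
order $\beta^{-2}$ parents, so testing all possible parent sets at the accuracy
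$\beta\nu$ of the signal loses a factor $\beta^{-2}$. Moreover, at the optimal
sample size the error in a fitted residual can be much larger than $\beta\nu$.
We therefore use two tests. A coarse test examines exponentially many
alternatives, but only to accuracy $\nu$. A fine test has accuracy $\beta\nu$,
but examines only polynomially many statistics, each of which is insensitive to
the regression error. A new stability inequality for the Gaussian
characterization shows that the two tests together detect a missing parent.

\section{Earlier work and the remaining gap}

\paragraph{Identification and the two-variable law.}
LiNGAM was introduced in \cite{Shimizu06}. DirectLiNGAM \cite{Shimizu11} builds a
causal order by repeatedly finding a variable that is independent of the
regression residuals of the others, and our non-Gaussian estimator follows this
outline. Uniform consistency is impossible without a separation condition
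\cite{GMW24}, and near-Gaussian independent component analysis was studied along
contamination paths in \cite{SMF14}. The closest work is \cite{Jin}. From it we
take the parameters $\beta,\nu,d_\beta$, the view of a wrong regression as a
rotation, and the two-variable pair used in the lower bound. Our upper bound
does not use its results.

\paragraph{High-dimensional LiNGAM.}
Oh, Han and Park \cite{OHP25} obtained the order
$d_{\rm in}\log(p/d_{\rm in})$ for in-degree $d_{\rm in}$, and later treated
graphs with cycles \cite{OHP26}. Both papers assume sub-Gaussian errors and
bounded covariance eigenvalues. Both also assume a lower bound on the population
dependence of wrongly adjusted residuals, and the sample size is inversely
related to that gap. The gap is not expressed through the edge weights and the
disturbance laws, and the lower bounds do not track the distance from
Gaussianity.

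\paragraph{Equal and nearly equal variances.}
Following \cite{PB14}, graphs have been recovered by ordering conditional
variances \cite{CDW19} or by removing sinks with the precision matrix
\cite{GH18}. Sufficient conditions that permit unequal variances appear in
\cite{GH18,PK19}. Gao, Tai and Aragam \cite{GTA22} found the order
$d_{\rm in}\log(p/d_{\rm in})$ with the signal and the conditioning treated as
constants; see \cite{SKLP26} for a recent efficient method. Daskalakis, Kandiros
and Yao \cite{DKY25} track $\beta$ for equal-variance Gaussian models without
any condition number bound. On well-conditioned models their upper bound is of
order $\beta^{-4}d_{\rm in}\log(p/d_{\rm in})$, while their lower bound is
$\beta^{-4}\log p$. Table~\ref{tab} compares these results.

\begin{table}[t]
\centering\footnotesize
\caption{The closest sample-size bounds, for fixed confidence and conditioning.}
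\label{tab}
\smallskip
\begin{tabularx}{\textwidth}{@{}lYYY@{}}
\toprule
Work & Setting & Upper bound & Lower bound\\
\midrule
\cite{Jin} & $p=2$, small $\beta$, sub-Gaussian &
 $(d_\beta^2+\beta^2\nu^2)^{-1}$ & Matching\\
\cite{OHP25,OHP26} & Sub-Gaussian, assumed dependence gap &
 $d_{\rm in}\log(p/d_{\rm in})$ for a fixed gap & Same order in $p,d_{\rm in}$\\
\cite{DKY25} & Gaussian, equal variances &
 $\beta^{-4}d_{\rm in}\log(p/d_{\rm in})$ & $\beta^{-4}\log p$\\
Theorem~\ref{thm:main} & All $p$ and $\beta$, four moments &
 $(d_\beta^2+\beta^2\nu^2)^{-1}\log p$ & Matching\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Tools.}
Differentiating the logarithm of a characteristic function is the classical
route to the Darmois--Skitovich theorem \cite{KLR73}. Doubling arguments for its
stability are developed and surveyed in \cite{MK22}. We combine these ideas with
a contraction in a Fourier metric, in the manner of \cite{GTW95}, and with
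Tikhomirov's differential equation for characteristic functions \cite{Tik80}. We
also use median-of-means estimation \cite{LM19} and a truncation argument for
Gram matrices related to \cite{KM15}.

\paragraph{What is new.}
Theorem~\ref{thm:main} gives matching bounds for the whole graph, jointly in
$p,\beta,\nu,\delta$ and the scale ratio. For $p=2$ it extends the theorem of
\cite{Jin} to all edge strengths, to four moments, and to one Gaussian
disturbance. For equal variances it closes the in-degree gap of \cite{DKY25} on
well-conditioned models. Propositions~\ref{prop:moments} and \ref{prop:cond}
show that the law fails with fewer moments or without conditioning.

\section{Model and main theorem}

Fix constants
\[
 K\ge3,\qquad \Lambda>1,\qquad 0<\rho_0\le1,
 \qquad\text{and put }\overline a:=\Lambda-\Lambda^{-1}.
\]
Let $0<\underline\sigma\le\overline\sigma$ satisfy
$\rho:=\underline\sigma^2/\overline\sigma^2\ge\rho_0$, and set
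$d_\beta:=[\beta^2-(1-\rho)]_+$. A random variable is \emph{standardized} if it
has mean zero and variance one. With $f_Z$ the characteristic function of $Z$,
$g(t)=e^{-t^2/2}$ and $w(t)=\pi^{-1/2}e^{-t^2}$, the margin of \cite{Jin} is
\[
 \NonG(Z):=\|f_Z-g\|_{L^2(w)}\in[0,2].
\]

The class $\cM_p(\beta,\nu)$ consists of the models
\[
 X=BX+e\in\R^p,\qquad e_j=\sigma_jZ_j,
\]
with the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item The graph $G$, which has an edge $i\to j$ when $B_{ji}\ne0$, is acyclic.
Every nonzero entry satisfies $|B_{ji}|\ge\beta$.
\item $\|I-B\|_{\rm op}\le\Lambda$ and $\|(I-B)^{-1}\|_{\rm op}\le\Lambda$.
\item The sources $Z_j$ are independent and standardized, $\E Z_j^4\le K$, and
$\underline\sigma\le\sigma_j\le\overline\sigma$.
\item No directed path contains two nodes with $\NonG(Z_j)<\nu$.
\end{enumerate}
Condition (M4) holds if all sources, or all but one, have margin at least $\nu$.
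It is vacuous for $\nu=0$. When $p=2$, (M2) says exactly that the edge weight is
at most $\overline a$ in absolute value.

Let $N_p^\star(\beta,\nu,\delta)$ be the least $n$ for which some estimator based
on $n$ independent copies of $X$ returns $G$ with probability at least $1-\delta$
under every model in $\cM_p(\beta,\nu)$. It is infinite if there is no such $n$.

\begin{theorem}[Sample complexity of LiNGAM]\label{thm:main}
There are an absolute constant $\nu_0>0$ and a constant $C=C(K,\Lambda,\rho_0)$
such that, for all $p\ge2$, $0<\beta\le\overline a$, $0\le\nu\le\nu_0$ and
$0<\delta\le1/16$,
\begin{equation}\label{eq:main}
 \frac1C\,\frac{\log(p/\delta)}{d_\beta^2+\beta^2\nu^2}
 \le N_p^\star(\beta,\nu,\delta)\le
 C\,\frac{\log(p/\delta)}{d_\beta^2+\beta^2\nu^2}.
\end{equation}
The upper bound holds for all $0\le\nu\le2$. The lower bound already holds when
$G$ consists of disjoint edges and every source has margin $\nu$ and the same
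even moments as a standard Gaussian.
\end{theorem}

\begin{remark}[Special cases]
If $\beta^2\le1-\rho$, the rate is $\beta^{-2}\nu^{-2}\log(p/\delta)$. For equal
variances and $\nu=0$, it is $\beta^{-4}\log(p/\delta)$. Taking $\nu=0$ in
general shows that the scale bounds alone identify every graph in the class if
and only if $\beta^2>1-\rho$, whatever the dimension. The constant does not
depend on $\rho\in[\rho_0,1]$, so \eqref{eq:main} is uniform through this
transition.
\end{remark}

\begin{remark}[In-degree]
By (M1) and (M2), all in-degrees and out-degrees are at most $\Lambda^2/\beta^2$.
The known cost $d_{\rm in}\log(p/d_{\rm in})$ is therefore dominated by
\eqref{eq:main}. An additional bound $d_{\rm in}\le d$ with $d\ge1$ does not
change the rate, since the lower bound uses disjoint edges.
\end{remark}

\section{Outline of the proof}

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
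\item Section~\ref{sec:forms} collects covariance and least-squares estimates
that need only four moments.
\item Proposition~\ref{prop:cov} removes sinks in rounds and recovers $G$ from
$O(d_\beta^{-2}\log(p/\delta))$ observations.
\item Theorem~\ref{thm:rot} shows that one coarse and one fine independence
condition force a rotated source to be nearly Gaussian.
\item Propositions~\ref{prop:coarse} and \ref{prop:fine} test these conditions
for a proposed parent set. Proposition~\ref{prop:parents} supplies the proposal,
and Proposition~\ref{prop:ng} recovers $G$ from
$O(\beta^{-2}\nu^{-2}\log(p/\delta))$ observations.
\item Proposition~\ref{prop:lower} proves the lower bound.
\end{enumerate}

\paragraph{Conventions.}
We rescale so that $\overline\sigma=1$, and hence $\sigma_j^2\in[\rho,1]$. The
letter $C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on
$K,\Lambda,\rho_0$. We write
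\[
 \ell:=\log(p/\delta),\qquad
 k:=\Bigl\lceil\frac{16\Lambda^4}{\rho_0\beta^2}\Bigr\rceil\asymp\beta^{-2}.
\]
Thus $k$ bounds all degrees. The notation $\xi=O_P(a)$ means that for each
$\eta>0$ there is a $C_\eta$, depending only on $\eta,K,\Lambda,\rho_0$, with
$\Pp(|\xi|>C_\eta a)\le\eta$. The Euclidean norm is $|\cdot|$, and $w_j$ is row
$j$ of $I-B$, so that $\langle w_j,X\rangle=e_j$. A set is \emph{ancestral} if it
contains the parents of its members. The non-descendants of $j$ do not include
$j$. All choices are made by fixed measurable rules, and a procedure that
reaches an undefined step returns the empty graph.

\section{Linear forms and robust estimates}\label{sec:forms}

A \emph{form} is a variable $U=\langle v,X\rangle$, and $\|U\|$ is its $L^2$
norm. If $v$ depends on data, $\|U\|$ and $\E'$ refer to a fresh copy of $X$ with
$v$ held fixed. The spectrum of $\Sigma=\E XX^\top$ lies in
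$[\lambda_-,\lambda_+]:=[\rho_0\Lambda^{-2},\Lambda^2]$. Expanding a form in the
sources gives
\begin{equation}\label{eq:forms}
 \lambda_-|v|^2\le\|U\|^2\le\lambda_+|v|^2,\qquad \E U^4\le K\|U\|^4 .
\end{equation}
The forms uncorrelated with $e_j$ do not involve $Z_j$, so they are jointly
independent of $e_j$. They include all forms in the non-descendants of $j$. We
write $\Pi_F$ for the $L^2$ projection onto the forms in $X_F$. If $A$ is
ancestral, then
\begin{equation}\label{eq:precision}
 \Sigma_{AA}^{-1}=\sum_{l\in A}\sigma_l^{-2}w_lw_l^\top .
\end{equation}

For a standardized $U$, put
\[
 \zeta_U(y):=f_U'(y)+yf_U(y)
 =\E\bigl[\ii U(e^{\ii yU}-1-\ii yU)+y(e^{\ii yU}-1)\bigr].
\]
Taylor's formula gives, for standardized forms $U$ and $U'$,
\begin{equation}\label{eq:zeta}
 |\zeta_U(y)|+|f_U(y)-g(y)|\le Cy^2,\qquad
 |\zeta_U(y)-\zeta_{U'}(y)|+|f_U(y)-f_{U'}(y)|\le Cy^2\|U-U'\|.
\end{equation}

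We repeatedly split a sample into an odd number $N$ of blocks. If each block is
good with probability at least $0.9$, Hoeffding's inequality shows that at least
$3N/4$ blocks are good, except with probability $e^{-N/25}$. We call this the
\emph{majority bound}, and write $\med$ for the median over blocks.

\begin{lemma}[Sparse covariance estimate]\label{lem:sigma}
Let $m\ge1$ and $0<\eps\le\lambda_-/2$. From $O(m\ell/\eps^2)$ observations one
can construct a symmetric matrix $\wh\Sigma$ such that, with probability at least
$1-\delta/4$, every principal submatrix of $\wh\Sigma-\Sigma$ of order at most
$m$ has operator norm at most $\eps$. On this event, the regression $\wh\Pi_JU$
of $U=\langle v,X\rangle$ on $X_J$ computed from $\wh\Sigma$ satisfies
\begin{equation}\label{eq:reg}
 \|\wh\Pi_JU-\Pi_JU\|\le C\eps\|U\|
 \qquad\text{whenever }|J\cup\operatorname{supp}v|\le m .
\end{equation}
\end{lemma}

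\begin{proof}
Take a $1/4$-net of the unit sphere in each coordinate subspace of dimension
$\min\{m,p\}$, with at most $(9p)^m$ points in total. Estimate $v^\top\Sigma v$
at each point by the median of $Cm\ell$ block means, with blocks of size
$C/\eps^2$. By \eqref{eq:forms}, Chebyshev's inequality and the majority bound,
all errors are at most $\eps/4$ with the stated probability. Choose any
$\wh\Sigma$ whose quadratic form is within $\eps/4$ of these estimates. Then
$|v^\top(\wh\Sigma-\Sigma)v|\le\eps/2$ on the nets, which gives the operator norm
bound. If $\Pi_JU=\langle\theta,X\rangle$, the error in the regression
coefficients is $\wh\Sigma_{JJ}^{-1}[(\wh\Sigma-\Sigma)(v-\theta)]_J$. This
proves \eqref{eq:reg}.
\end{proof}

The next lemma concerns ordinary least squares on one block of $n_0$
observations. Let $\cE_F$ be the event that the empirical Gram matrix of $X_F$
has least eigenvalue at least $\lambda_-/2$. On $\cE_F$, let $\wt\Pi_FU$ be the
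form in $X_F$ fitted to $U$, and set $\wt\Pi_FU=0$ otherwise. For a function
$a$ on $\R$, put
\[
 \|a\|_*:=\sup_t\frac{|a(t)|}{(1+|t|)^2}.
\]

\begin{lemma}[Least squares on a block]\label{lem:ols}
Let $|F|\le k$ and $n_0\ge Ck$.
\begin{enumerate}[label=(\alph*)]
\item $\Pp(\cE_F^c)\le e^{-n_0/C}$.
\item If $\Pi_FV=0$, then $\E\|\wt\Pi_FV\|^2\le C(k/n_0)\|V\|^2$.
\item Let $F$ consist of non-descendants of $j$, and put $U=-\wt\Pi_Fe_j$. Given
the values in the block of all sources other than $Z_j$, the coefficient vector
of $U$ has mean zero and covariance at most $(C/n_0)I$.
\item In the setting of (c), every fixed form $Y$ satisfies
\[
 \E\bigl\|t\mapsto\E'[Ye^{\ii tU}]\bigr\|_*^2+\E\bigl(\E'[YU]\bigr)^2
 \le C\|Y\|^2/n_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\xi=\Sigma_{FF}^{-1/2}X_F$ and $\chi(y)=\min\{y^2,4K\}$. For unit $v$,
\eqref{eq:forms} gives $\E\chi(\langle v,\xi\rangle)\ge3/4$. Consider the largest
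shortfall, over unit $v$, of the empirical mean of $\chi(\langle v,\xi\rangle)$
below its expectation. By symmetrization and contraction its mean is at most
$C\sqrt{k/n_0}\le1/8$. By the bounded differences inequality it exceeds $1/4$
with probability at most $e^{-n_0/C}$. (See \cite{BLM13} for these three
inequalities.) Otherwise the Gram matrix dominates $\Sigma_{FF}/2$.

(b) The empirical mean of $X_FV$ is centered and has expected squared length at
most $Ck\|V\|^2/n_0$. On $\cE_F$ the inverse Gram matrix is bounded.

(c) The conditioning fixes the design and $\cE_F$, and leaves the values of $e_j$
independent and centered. The usual least-squares covariance formula applies.

(d) Write $Y=\sum_ly_lZ_l$ and $U=\sum_lr_lZ_l$. Since
$\E[Z_le^{\ii xZ_l}]=\ii xf_{Z_l}(x)-\ii\zeta_{Z_l}(x)$, independence and
\eqref{eq:zeta} give
\[
 |\E'[Ye^{\ii tU}]|\le|t|\,|\langle y,r\rangle|
 +Ct^2|y|\Bigl(\sum_lr_l^4\Bigr)^{1/2},
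 \qquad \E'[YU]=\langle y,r\rangle .
\]
The vector $r$ is the image of the coefficient vector in (c) under a fixed
$p\times|F|$ matrix $\Theta$ of bounded operator norm. Hence
$\E\langle y,r\rangle^2\le C|y|^2/n_0$. Given the design, $r_l$ is a linear
combination of independent copies of $Z_j$ with variance at most
$C|\Theta_l|^2/n_0$, where $\Theta_l$ is row $l$. Therefore
$\E\sum_lr_l^4\le C\sum_l|\Theta_l|^4/n_0^2\le Ck/n_0^2\le C/n_0$.
\end{proof}

Part (d) is what removes the in-degree from the rate. The regression error $U$
has norm of order $\sqrt{k/n_0}$, but its effect on a fixed $Y$ is only of order
$n_0^{-1/2}$.

\section{Recovery from the covariance}

We remove sinks in rounds, as in \cite{GH18}. To reach the exact threshold, we
use the lower bound $\beta$ twice: on the true edge out of a false sink, and on
the regression coefficient that would reverse that edge.

\begin{proposition}[Covariance estimator]\label{prop:cov}
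If $d:=d_\beta>0$, then $O(\ell/d^2)$ observations suffice to recover $G$ with
probability at least $1-\delta$, uniformly over $\cM_p(\beta,0)$.
\end{proposition}

\begin{proof}
Note that $\rho=1-\beta^2+d$ and $d\le\beta^2$. Put
\[
 \eps=\frac{\eta d}{\beta},\qquad m_0=\Bigl\lceil\frac2{\rho_0}\Bigr\rceil,\qquad
 m_1=(m_0+2)(k+1),\qquad \kappa=\frac{\rho_0}{2(1+\overline a^2)},
\]
where $\eta>0$ is a small constant. Then $\eps\le\eta\beta$, $\beta\eps=\eta d$
and $\eps^2\le\eta^2d$. Apply Lemma~\ref{lem:sigma} with $m=2m_1$, which uses
$O(\ell/d^2)$ observations, and work on its event. Write $q(v)=v^\top\Sigma v$.

Let $A$ be ancestral and $t\in A$. Call $v\in\R^A$ \emph{admissible} if:
\begin{itemize}
\item $v_t=1$, $|v|\le\Lambda$, and $v$ has at most $k$ other nonzero entries,
each of absolute value at least $\beta$;
\item $|u^\top\wh\Sigma v|\le\Lambda\eps|u|$ for every $m_1$-sparse $u$
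supported in $A\setminus\{t\}$.
\end{itemize}
For such $u$ and $v$ we have $|u^\top\Sigma v|\le2\Lambda\eps|u|$. Consequently,
if $v'\in\R^A$ has $v'_t=1$ and at most $(m_0+1)(k+1)$ nonzero entries, then
\begin{equation}\label{eq:quad}
 q(v')-q(v)=q(v'-v)+2(v'-v)^\top\Sigma v
 \ge\tfrac12\lambda_-|v'-v|^2-C\eps^2 .
\end{equation}
For a set $\cK\subset A$ of children of $t$, define
\[
 q_\cK=\Bigl(\frac1{\sigma_t^2}+\sum_{l\in\cK}\frac{B_{lt}^2}{\sigma_l^2}\Bigr)^{-1},
 \qquad
 v_\cK=q_\cK\Bigl(\frac{w_t}{\sigma_t^2}-\sum_{l\in\cK}\frac{B_{lt}w_l}{\sigma_l^2}\Bigr).
\]
Then $(v_\cK)_t=1$ and $q(v_\cK)=q_\cK\ge\lambda_-$. If $\cK$ contains all the
children of $t$ in $A$, \eqref{eq:precision} shows that $v_\cK$ minimizes $q$
over $\{v\in\R^A:v_t=1\}$. There are three cases.

\emph{No children in $A$.} The vector $w_t$ is admissible, because $e_t$ is
uncorrelated with $X_{A\setminus\{t\}}$. By \eqref{eq:quad}, every admissible $v$
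satisfies $|v-w_t|\le C\eps<\beta$. So $v$ has the same support as $w_t$, and
$q(v)\ge\sigma_t^2\ge\rho$.

\emph{Between $1$ and $m_0$ children.} Let $\cK$ be the set of these children and
let $v$ be admissible. By \eqref{eq:quad}, $|v-v_\cK|\le C\eps$ and
$q(v)\le q_\cK+C\eps^2$. Let $l$ be the last member of $\cK$ in a causal order.
It is not a parent of $t$ or of another member of $\cK$, so
\[
 |(v_\cK)_l|=q_\cK|B_{lt}|/\sigma_l^2\ge\lambda_-\beta .
\]
Thus $v_l\ne0$. Admissibility forces $|v_l|\ge\beta$, and so
$|(v_\cK)_l|\ge\beta-C\eps$. The definition of $q_\cK$ now gives
\[
 1\ge\frac{q_\cK}{\sigma_t^2}+|B_{lt}|\,|(v_\cK)_l|\ge q_\cK+\beta^2-C\beta\eps .
\]
Hence $q(v)\le\rho-d+C\eta d\le\rho-\kappa d$.

\emph{More than $m_0$ children.} Let $\cK$ consist of $m_0$ of them. Since
$\rho(1+m_0\beta^2)\ge\rho+2\beta^2\ge1+\beta^2$,
\[
 q_\cK\le\frac1{1+m_0\beta^2}\le\frac{\rho}{1+\beta^2}\le\rho-2\kappa\beta^2 .
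\]
By \eqref{eq:quad}, every admissible $v$ again has $q(v)\le\rho-\kappa d$.

The estimator starts from $A=[p]$. For each $t\in A$ it selects an admissible
$v$, if one exists. It estimates $q(v)$ on a second sample by the median of
$C\ell$ block means, with blocks of size $C/d^2$. If the estimate is at least
$\rho-\kappa d/2$, it declares $t$ a sink with parents
$\operatorname{supp}v\setminus\{t\}$. It then removes all declared sinks and
repeats.

Repeatedly removing all true sinks produces a deterministic sequence of at most
$p$ ancestral sets. The corresponding $p^2$ or fewer vectors $v$ depend only on
$\wh\Sigma$. By the majority bound, all their variances are estimated within
$\kappa d/3$ with probability at least $1-\delta/2$. The three cases then show by
induction that every round is correct.
\end{proof}

\section{A rotation inequality from second moments}

Let $Z$ and $V$ be independent standardized variables with characteristic
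functions $f$ and $h$. Let $c^2+s^2=1$, with $c\ge c_*>0$ and $s>0$, and put
\begin{equation}\label{eq:rot}
 S=cZ+sV,\qquad T=-sZ+cV .
\end{equation}
Their joint characteristic function and independence defect are
\[
 \Phi(u,v)=f(cu-sv)h(su+cv),\qquad D(u,v)=\Phi(u,v)-\Phi(u,0)\Phi(0,v).
\]
We say that $(Z,V)$ is \emph{$(\eps,s)$-close to Gaussian} if
\begin{equation}\label{eq:close}
\begin{aligned}
 |f(y)-g(y)|+|h(y)-g(y)|&\le(\eps/s)(y^2+|y|^5) &&(y\in\R),\\
 |\zeta_V(y)|&\le\eps(|y|+y^2/s) &&(|y|\le1).
\end{aligned}
\end{equation}

\begin{theorem}[Two-scale rotation inequality]\label{thm:rot}
The following hold with $C$ depending only on $c_*$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that, for all $u,v$ and with $r=|u|+|v|$,
\begin{equation}\label{eq:coarse}
 |\partial_u\partial_vD(u,v)|\le\eps(s+r)(1+r)^2 .
\end{equation}
Then $(Z,V)$ is $(C\eps,s)$-close to Gaussian.
\item Suppose that $(Z,V)$ is $(\eps,s)$-close to Gaussian and that, for all $t$,
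\begin{equation}\label{eq:fine}
 |\E[Te^{\ii tS}]|\le\eps s(1+|t|)^2 .
\end{equation}
Then $|f(t)-g(t)|+|f_S(t)-g(t)|\le C\eps(1+|t|)^6$ for all $t$. In particular,
$\NonG(Z)+\NonG(S)\le C\eps$.
\end{enumerate}
\end{theorem}

Part (a) is a linear stability bound of the kind proved in
\cite[Theorem~7.1]{Jin}, but it needs neither higher moments nor compactness. It
loses a factor $1/s$. Part (b) recovers this factor for $Z$ from a statistic
that is linear in $T$.

\begin{proof}
(a) Write $\omega=(s+r)(1+r)^2$. Since $D$ vanishes on both axes, integration of
\eqref{eq:coarse} gives
\begin{equation}\label{eq:Dbounds}
 |\partial_uD|\le\eps|v|\omega,\qquad|\partial_vD|\le\eps|u|\omega,\qquad
 |D|\le\eps|uv|\omega .
\end{equation}

\emph{Low frequencies.} The function $\Phi_0=\Phi-D$ is a product of a function
of $u$ and a function of $v$. Hence
\[
 \Phi\,\partial_u\partial_v\Phi-\partial_u\Phi\,\partial_v\Phi
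 =D\,\partial_u\partial_v\Phi+\Phi_0\,\partial_u\partial_vD
 -\partial_uD\,\partial_v\Phi-\partial_u\Phi_0\,\partial_vD .
\]
The factors involving $\Phi$ or $\Phi_0$ on the right have modulus at most one.
So the right side is at most $C\eps(s+r)$ in modulus on the unit disc. On
$[-1,1]$ we have $|f-1|\le1/2$ and $|h-1|\le1/2$. On the disc, the left side
therefore equals
\[
 cs\,\Phi^2\,\{(\log h)''(su+cv)-(\log f)''(cu-sv)\}.
\]
Evaluate it at $(u,v)=(cy,-sy)$ and at $(u,v)=(sy,cy)$. As
$(\log f)''(0)=(\log h)''(0)=-1$, we obtain
\[
 |(\log f)''(y)+1|+|(\log h)''(y)+1|\le C\eps(1+|y|/s),\qquad|y|\le1 .
\]
Since $\zeta_V=h\cdot((\log h)'+y)$, one integration proves the second line of
\eqref{eq:close} with $C\eps$ in place of $\eps$. Put
$\Delta=\max\{|f-g|,|h-g|\}$. A second integration gives
$\Delta(y)\le C(\eps/s)y^2$ for $|y|\le1$.

\emph{High frequencies.} By the definition of $D$,
\begin{align*}
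 f(y)&=f(c^2y)\,h(csy)\,f(s^2y)\,h(-csy)+D(cy,-sy),\\
 h(y)&=f(csy)\,h(s^2y)\,f(-csy)\,h(c^2y)+D(sy,cy).
\end{align*}
The function $g$ satisfies both identities without the last term. All factors
have modulus at most one, so \eqref{eq:Dbounds} yields
\[
 \Delta(y)\le\Delta(c^2y)+\Delta(s^2y)+2\Delta(csy)+C\eps s|y|^5,
 \qquad|y|\ge1 .
\]
Let $m(y)=y^2+|y|^5$ and $M=\sup_{y\ne0}\Delta(y)/m(y)$, which is finite because
$\Delta(y)\le y^2$. We have $(c^5+s^5)^2\le c^4+s^4=1-2c^2s^2$. Thus, for
$|y|\ge1$,
\[
 m(c^2y)+m(s^2y)+2m(csy)=y^2+(c^5+s^5)^2|y|^5\le(1-c^2s^2)\,m(y).
\]
Combining the two ranges gives
$M\le\max\{C\eps/s,\ (1-c^2s^2)M+C\eps s\}$. Hence $M\le C\eps/s$.

(b) Independence of $Z$ and $V$ gives
\[
 \E[Te^{\ii tS}]=\ii\{s\,\zeta_Z(ct)h(st)-c\,f(ct)\zeta_V(st)\}.
\]
If $|st|\le1$, then $|h(st)|\ge1/2$ and $|\zeta_V(st)|\le\eps s(|t|+t^2)$. So
\eqref{eq:fine} gives $|\zeta_Z(y)|\le C\eps(1+|y|)^2$ for $|y|\le c/s$. Since
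$(f/g)'=\zeta_Z/g$, in this range
\[
 |f(y)-g(y)|=\Bigl|\int_0^y\frac{g(y)}{g(x)}\zeta_Z(x)\,dx\Bigr|
 \le C\eps(1+|y|)^3 .
\]
If $|y|>c/s$, then $1/s\le|y|/c_*$, and \eqref{eq:close} gives
$|f(y)-g(y)|\le C\eps(1+|y|)^6$. Finally, $f_S(t)=f(ct)h(st)$, and
$|h(st)-g(st)|\le\eps(t^2+|t|^5)$ by \eqref{eq:close}.
\end{proof}

\section{Testing a candidate parent set}\label{sec:tests}

Throughout this section $\eps$ is smaller than a suitable constant. We fix a
matrix $\wh\Sigma$ satisfying the conclusion of Lemma~\ref{lem:sigma} with
$m=2k+1$, and the tests use observations independent of it.

A \emph{candidate} is a pair $(j,F)$ with $F\subset[p]\setminus\{j\}$ and
$|F|\le k$. It is \emph{proper} if $F$ consists of non-descendants of $j$. For a
proper candidate, put
\[
 I=\pa(j)\setminus F,\qquad b=\Bigl(\sum_{i\in I}B_{ji}^2\Bigr)^{1/2},\qquad
 V_0=\sum_{i\in I}B_{ji}(X_i-\Pi_FX_i).
\]
The population residual is
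\[
 S_0:=X_j-\Pi_FX_j=e_j+V_0,
\]
and $V_0$ is independent of $e_j$. Let $S=S_0/\|S_0\|$.

A proper candidate is \emph{complete} if $I=\varnothing$, in which case $S=Z_j$.
Otherwise it is \emph{incomplete}, and we set $V=V_0/\|V_0\|$. Then
$S=cZ_j+sV$, and we define $T$ by \eqref{eq:rot}. The coefficients of $V_0$ on
$X_I$ are the $B_{ji}$, so \eqref{eq:forms} gives
\begin{equation}\label{eq:sb}
 \|S_0\|\asymp c\asymp1,\qquad s\asymp\|V_0\|\asymp b\ge\beta\sqrt{|I|}.
\end{equation}
All omitted parents have been collected in the single variable $V$. For this
reason cancellation of paths plays no role below.

\subsection{The coarse test}

\begin{proposition}[Coarse test]\label{prop:coarse}
From $O(k\ell/\eps^2)$ observations one can compute, for every candidate, a
pass--fail decision and a number $\wh\nu(j,F)$. With probability at least
$1-\delta/4$, the following hold for all proper candidates simultaneously:
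\begin{enumerate}[label=(\roman*)]
\item $|\wh\nu(j,F)-\NonG(S)|\le C\eps$;
\item a complete candidate passes;
\item if an incomplete candidate passes, then $(Z_j,V)$ is $(C\eps,s)$-close to
Gaussian.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} For $F\subset J\subset[p]\setminus\{j\}$ with $|J|\le2k$,
put $R_J=X_j-\wh\Pi_JX_j$ and $W_J=R_F-R_J$. Thus $W_J$ is a form in $X_J$. If
$W_J\ne0$, let $(S_J,T_J)$ be the Gram--Schmidt orthonormalization of $(R_F,W_J)$
in the inner product given by $\wh\Sigma$.

For a pair of forms $(S',T')$, let $T^*$ be the value of $T'$ on a second,
independent observation, and define
\[
 \Gamma_{u,v}=S'T'\bigl(e^{\ii(uS'+vT')}-1\bigr)
 -S'T^*\bigl(e^{\ii(uS'+vT^*)}-1\bigr).
\]
If $S'$ and $T'$ are uncorrelated and have defect $D'$, then
$\E\Gamma_{u,v}=-\partial_u\partial_vD'(u,v)$.

Use $Ck\ell$ blocks, each containing $n_1=\lceil\eps^{-2}\rceil$ pairs of
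observations. Let $\wh\Gamma^J_{u,v}$ be the block average of $\Gamma_{u,v}$ for
$(S_J,T_J)$. The candidate passes if
\begin{equation}\label{eq:coarserule}
 \med|\wh\Gamma^J_{\lambda u,\lambda v}|\le C_1\eps\lambda(1+|u|+|v|)^3
\end{equation}
for all such $J$, all $\lambda\in\{2^{-m}:0\le m\le\log_2k\}$ and all $u,v$. The
constant $C_1$ is fixed below. There are at most $e^{Ck\ell}$ choices of
$(j,F,J,\lambda)$. By the majority bound, it suffices to prove each block
estimate below with probability $0.9$ for one such choice.

Let $\wh\nu(j,F)$ be the median of $\|\wh f-g\|_{L^2(w)}$, where $\wh f$ is the
empirical characteristic function, on one block, of $R_F$ normalized using
$\wh\Sigma$. By \eqref{eq:reg}, the normalized form is within $C\eps$ of $S$.
Also $\E|\wh f(t)-\E\wh f(t)|^2\le1/n_1$. This proves (i).

\emph{Perturbation.} Let $S_1$ be a form in $X_{J\cup\{j\}}$ that has coefficient
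one on $X_j$ and satisfies $\|S_1-R_F\|\le C\eps$. Its distance from the line
spanned by $W_J$ is at least $\sqrt{\lambda_-}$, since $W_J$ does not involve
$X_j$. The Gram matrix of $(S_1,W_J/\|W_J\|)$ thus has bounded entries and
determinant bounded away from zero. Hence $(S_J,T_J)$ is within $C\eps$ of the
$L^2$ orthonormalization $(S',T')$ of $(S_1,W_J)$.

As a function of $y=(S',T',T^*)$, the variable $\Gamma_{u,v}$ has gradient at
most $C(|u|+|v|)|y|^2$. Let $\wh\Gamma_{u,v}$ be the block average for $(S',T')$.
By \eqref{eq:forms} and H\"older's inequality,
\begin{equation}\label{eq:pert}
 \sup_{(u,v)\ne0}\frac{|\wh\Gamma^J_{u,v}-\wh\Gamma_{u,v}|}{|u|+|v|}=O_P(\eps).
\end{equation}

\emph{Proof of (ii).} By \eqref{eq:reg} we may take $S_1=e_j$. Then $S'=Z_j$, and
$T'$ is uncorrelated with $Z_j$, hence independent of it. Consider
$\lambda^{-1}\Gamma_{\lambda u,\lambda v}$ and its derivatives $\partial_u$,
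$\partial_v$ and $\partial_u\partial_v$. All four are centered, and they are
bounded by
\[
 C(1+|u|+|v|)(1+S'^2)(1+T'^2+T^{*2}).
\]
The random factor has bounded second moment by independence and
\eqref{eq:forms}. On a unit square, any smooth $\Psi$ satisfies
\[
 \sup|\Psi|^2\le C\int\bigl(|\Psi|^2+|\partial_u\Psi|^2+|\partial_v\Psi|^2
 +|\partial_u\partial_v\Psi|^2\bigr).
\]
Summing over the unit squares of the plane gives
\[
 \E\sup_{u,v}\frac{|\lambda^{-1}\wh\Gamma_{\lambda u,\lambda v}|^2}{(1+|u|+|v|)^6}
 \le\frac C{n_1}\sum_{z\in\mathbb Z^2}(1+|z|)^{-4}\le C\eps^2 .
\]
Together with \eqref{eq:pert}, this proves \eqref{eq:coarserule} for a large
enough $C_1$.

\emph{Proof of (iii).} If $s\le C_2\eps$ for a constant $C_2$, the conclusion
follows from \eqref{eq:zeta} without any test. Assume $s>C_2\eps$, with $C_2$
large, and take $J=F\cup\pa(j)$. By \eqref{eq:reg},
\[
 \|R_J-e_j\|\le C\eps,\qquad\|W_J-V_0\|\le C\eps\le\|V_0\|/2 .
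\]
We may therefore take $S_1=e_j+W_J$. The form $V'=W_J/\|W_J\|$ is independent of
$Z_j$ and satisfies $\|V'-V\|\le C\eps/s$. The pair $(S',T')$ is the rotation
\eqref{eq:rot} of $(Z_j,V')$, with coefficients $c'\asymp1$ and $s'\asymp s$.

Put $r=|u|+|v|$. We have
\[
 S'T'=c's'(V'^2-Z_j^2)+(c'^2-s'^2)Z_jV' .
\]
In $\Gamma_{u,v}$, bound the exponential difference by $2$ when it multiplies the
first summand, and by $Cr(|Z_j|+|V'|)$ when it multiplies the second. In the term
containing $T^*$, bound it by $r(|S'|+|T^*|)$. Independence and four moments
then give $(\E|\Gamma_{u,v}|^2)^{1/2}\le C(s'+r)$. By \eqref{eq:pert}, at any
fixed point,
\[
 |\wh\Gamma^J_{u,v}+\partial_u\partial_vD'(u,v)|=O_P(\eps(s'+r)).
\]

Apply this at a point that maximizes
$|\partial_u\partial_vD'|/\{(s'+r)(1+r)^2\}$. This point depends only on the
model and $\wh\Sigma$. Since $s'\ge\beta/C\ge1/(Ck)$, some permitted $\lambda$
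satisfies $\lambda\asymp\min\{1,s'+r\}$. If the candidate passes, then at least
one good block obeys the bound in \eqref{eq:coarserule} at
$(u/\lambda,v/\lambda)$. Hence
\[
 |\partial_u\partial_vD'(u,v)|\le C\eps(s'+r)+C_1\eps\lambda(1+r/\lambda)^3
 \le C\eps(s'+r)(1+r)^2 .
\]
By the choice of the point, the final bound holds everywhere.
Theorem~\ref{thm:rot}(a) shows that $(Z_j,V')$ is $(C\eps,s')$-close to Gaussian.
The second inequality in \eqref{eq:zeta} transfers this to $(Z_j,V)$.
\end{proof}

\subsection{The fine test}

Condition \eqref{eq:fine} is linear in the omitted parents, so it can be checked
one coordinate at a time.

\begin{proposition}[Fine test]\label{prop:fine}
There is a test using $O(k\ell/\eps^2)$ observations such that, for each fixed
proper candidate, the following holds with probability at least
$1-\delta/(4p^2)$. If the candidate is complete, it passes. If it is incomplete
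and passes, then \eqref{eq:fine} holds with $C\eps$ in place of $\eps$.
\end{proposition}

\begin{proof}
\emph{Construction.} Put $Y_i=X_i-\wh\Pi_FX_i$ for $i\in[p]$. Use $C\ell$ blocks,
each with two halves of size $n_0=\lceil k/\eps^2\rceil$. Note that
$\sqrt{k/n_0}\le\eps$ and $n_0^{-1/2}\le\eps\beta$. On the first half, fit
$\wt S=X_j-\wt\Pi_FX_j$. On the second half, compute the averages $\wh P_i(t)$ of
$Y_ie^{\ii t\wt S}$ and $\wh Q_i$ of $Y_i\wt S$. Set
\[
 \wh a_i(t)=\wh P_i(t)\wh Q_j-\wh P_j(t)\wh Q_i .
\]
The candidate passes if $\med\|\wh a_i\|_*\le C_3\eps\beta$ for every $i$.

A block on which $\cE_F$ fails is counted as bad. By Lemma~\ref{lem:ols}(a), this
has probability at most $0.01$. We may therefore analyze the statistics with
\[
 \wt S=e_j+\wt V+U,\qquad\wt V=V_0-\wt\Pi_FV_0,\qquad U=-\wt\Pi_Fe_j .
\]
Lemma~\ref{lem:ols}(b) gives $\|U\|=O_P(\eps)$ and $\|\wt V-V_0\|=O_P(\eps b)$.
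Let $P_i(t)=\E'[Y_ie^{\ii t\wt S}]$ and $Q_i=\E'[Y_i\wt S]$. Apply
$\sup|\Psi|^2\le C\int(|\Psi|^2+|\Psi'|^2)$ on unit intervals and use
\eqref{eq:forms}. Conditionally on the first half, this gives
\begin{equation}\label{eq:sampling}
 \E\|\wh P_i-P_i\|_*^2+\E|\wh Q_i-Q_i|^2\le C(1+\|\wt S\|^2)/n_0 .
\end{equation}

\emph{Complete candidates.} Here $\wt V=0$. Write $Y_i=\gamma_ie_j+N_i$, where
the form $N_i$ is uncorrelated with $e_j$. These quantities are fixed, $\gamma_i$
and $\|N_i\|$ are bounded, and $\gamma_j=1$. We have
\[
 P_i(t)=\gamma_i\E'[e_je^{\ii t\wt S}]+f_{e_j}(t)\E'[N_ie^{\ii tU}],\qquad
 Q_i=\gamma_i\sigma_j^2+\E'[N_iU].
\]
The terms containing $N_i$ are $O_P(n_0^{-1/2})$ by Lemma~\ref{lem:ols}(d). The
leading terms cancel in $\wh a_i$. With \eqref{eq:sampling}, we obtain
$\|\wh a_i\|_*=O_P(\eps\beta)$. Fix $C_3$ accordingly and apply the majority
bound for each $i$.

\emph{Incomplete candidates.} Let $Y_i^0=X_i-\Pi_FX_i$, and define
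\[
 P_i^0(t)=\E[Y_i^0e^{\ii tS_0}],\qquad Q_i^0=\E[Y_i^0S_0],\qquad
 a_i=P_i^0Q_j^0-P_j^0Q_i^0 .
\]
A subscript $I$ denotes the vector indexed by $i\in I$. We claim that, for each
fixed $t$,
\begin{equation}\label{eq:claim}
 |\wh a_I(t)-a_I(t)|=O_P\bigl(\eps b(1+|t|)^2\bigr).
\end{equation}
For $i\in I$, the forms $Y_i,Y_i^0,V_0,\wt V,U$ involve only non-descendants of
$j$. Therefore
\begin{align*}
 P_i(t)-P_i^0(t)=f_{e_j}(t)\Bigl\{&\E'[Y_ie^{\ii tU}]
 +\E'[Y_i(e^{\ii t\wt V}-1)(e^{\ii tU}-1)]\\
 &+\E'[Y_i(e^{\ii t\wt V}-e^{\ii tV_0})]
 +\E[(Y_i-Y_i^0)(e^{\ii tV_0}-1)]\Bigr\},\\
 Q_i-Q_i^0={}&\E'[Y_iU]+\E'[Y_i(\wt V-V_0)]+\E[(Y_i-Y_i^0)V_0].
\end{align*}
By \eqref{eq:sb}, $|I|/n_0\le\eps^2b^2$. Summing Lemma~\ref{lem:ols}(d) and
\eqref{eq:sampling} over $I$ thus shows that the first term in each formula, and
the sampling errors, have Euclidean norm $O_P(\eps b(1+|t|)^2)$.

To bound the other terms, pair them with a unit vector $\alpha\in\R^I$. By
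\eqref{eq:forms} and \eqref{eq:reg}, uniformly in $\alpha$,
\[
 \Bigl\|\sum\alpha_iY_i\Bigr\|\le C,\qquad
 \Bigl\|\sum\alpha_i(Y_i-Y_i^0)\Bigr\|\le C\eps .
\]
H\"older's inequality then bounds their Euclidean norms by
\[
 Ct^2\|\wt V\|\|U\|+C(1+|t|)\bigl(\|\wt V-V_0\|+\eps\|V_0\|\bigr)
 =O_P\bigl(\eps b(1+|t|)^2\bigr).
\]
For the index $j$, both $\|Y_j-S_0\|$ and $\|\wt S-S_0\|$ are $O_P(\eps)$. Hence
$\wh P_j(t)-P_j^0(t)=O_P(\eps(1+|t|))$ and $\wh Q_j-Q_j^0=O_P(\eps)$, while
$\wh P_j(t)$ and $\wh Q_j$ are $O_P(1)$. Independence of $e_j$ also gives
$|P_I^0(t)|\le Cb|t|$ and $|Q_I^0|\le Cb$. The claim follows from
\[
 \wh a_I-a_I=(\wh P_I-P_I^0)\wh Q_j+P_I^0(\wh Q_j-Q_j^0)
 -\wh P_j(\wh Q_I-Q_I^0)-(\wh P_j-P_j^0)Q_I^0 .
\]

Fix a $t$ that maximizes $|a_I(t)|/(1+|t|)^2$, and put
$\tau=C_3\eps\beta(1+|t|)^2$. By \eqref{eq:claim} and the majority bound, three
quarters of the blocks satisfy $|\wh a_I(t)-a_I(t)|\le E$, where
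$E=C\eps b(1+|t|)^2$. Suppose that the candidate passes. For each $i$, at least
a quarter of all blocks are then good and have $|\wh a_i(t)|\le\tau$. Summing the
squared errors over the good blocks gives
\[
 \frac14\sum_{i\in I}\bigl(|a_i(t)|-\tau\bigr)_+^2\le E^2 .
\]
Thus $|a_I(t)|\le\tau\sqrt{|I|}+2E\le C\eps b(1+|t|)^2$. By the choice of $t$,
the last bound holds at every frequency. Finally,
\[
 \sum_{i\in I}B_{ji}a_i(t)
 =\E\bigl[(\|S_0\|^2V_0-\|V_0\|^2S_0)e^{\ii tS_0}\bigr]
 =\|S_0\|^3\,sc\;\E\bigl[Te^{\ii t\|S_0\|S}\bigr].
\]
The left side is at most $C\eps b^2(1+|t|)^2$ in modulus, and \eqref{eq:sb}
completes the proof.
\end{proof}

\section{Recovery from non-Gaussianity}

The fine test can be afforded for only polynomially many candidates. We
therefore propose a single parent set for each node at each stage. No search is
needed, because the part of the graph already found determines the structure of
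the precision matrix in \eqref{eq:precision}.

\begin{proposition}[Proposing parents]\label{prop:parents}
Let $A$ be a fixed ancestral set on which the graph is known, and let
$j\notin A$. From $O(k\ell)$ observations one can compute $F\subset A$ such that,
with probability at least $1-\delta/(4p^2)$, we have $|F|\le k$, and
$F=\pa(j)$ if $\pa(j)\subset A$.
\end{proposition}

\begin{proof}
Write $\Pi_AX_j=\sum_{i\in A}\theta_iX_i$. Then
$|\theta|^2\le\lambda_+/\lambda_-=\Lambda^4/\rho_0$, and $\theta_i=B_{ji}$ if
$\pa(j)\subset A$. It suffices to estimate every $\theta_i$ within $\beta/4$ and
retain the indices whose estimates have absolute value at least $\beta/2$.

Fix $i\in A$. Let $\cL$ consist of $i$ and its children in $A$, so that
$|\cL|\le k+1$. By \eqref{eq:precision},
\[
 \theta_i=\sum_{l\in\cL}x_l\mu_l,\qquad
 x_l=w_{li}/\sigma_l^2,\qquad\mu_l=\E[e_lX_j],
\]
and the vectors $x$ and $\mu$ have bounded length.

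Take a block with three parts of size $n_0=C_4k$. On each of the first two parts,
regress $X_l$ on $X_{\pa(l)}$ for all $l\in\cL$. If $C_4$ is large, all the events
$\cE_{\pa(l)}$ hold with probability at least $0.99$. On these events the two
estimates of $w_l$ are $w_l+\Delta_l$ and $w_l+\Delta_l'$, where $\Delta_l$ and
$\Delta_l'$ are the coefficient vectors of $-\wt\Pi_{\pa(l)}e_l$ on the two
parts. We analyze these expressions, counting the block as bad if an event fails.

The vector $\Delta_l$ depends only on the sources up to $l$ in a causal order. By
Lemma~\ref{lem:ols}(c), the $\Delta_l$ are therefore martingale differences. For
fixed vectors $y_l$,
\begin{equation}\label{eq:mart}
 \E\Bigl(\sum_l\langle y_l,\Delta_l\rangle\Bigr)^2\le\frac C{n_0}\sum_l|y_l|^2,
 \qquad\E|\Delta_l|^2\le\frac{Ck}{n_0}.
\end{equation}
The same statements hold for the $\Delta_l'$.

Let $\wh\sigma_l^2$ be the residual sum of squares on the first part, divided by
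its degrees of freedom and clipped to $[\rho,1]$. Given the design, this sum of
squares is a quadratic form in the values of $e_l$, defined by a projection of
rank at least $n_0/2$. Four moments give
$\E(\wh\sigma_l^2-\sigma_l^2)^2\le C/n_0$. Put
$\wh x_l=(w_{li}+\Delta_{li})/\wh\sigma_l^2$. Then $|\wh x|=O_P(1)$, and
\[
 \sum_l(\wh x_l-x_l)\mu_l
 =\sum_l\frac{\mu_l\Delta_{li}}{\sigma_l^2}
 +\sum_l(\wh\sigma_l^{-2}-\sigma_l^{-2})(w_{li}+\Delta_{li})\mu_l .
\]
The first sum is $O_P(n_0^{-1/2})$ by \eqref{eq:mart}. The second has expected
absolute value at most
$Cn_0^{-1/2}\sum_l(|w_{li}|+n_0^{-1/2})|\mu_l|\le Cn_0^{-1/2}$.

Now form
\[
 Y=\sum_l\wh x_l\langle w_l+\Delta_l',X\rangle=\sum_l\wh x_le_l+Y' .
\]
Condition on the first part. Orthogonality of the $\Delta_l'$ and \eqref{eq:mart}
give $\|Y'\|=O_P(1)$ and $\E'[Y'X_j]=O_P(n_0^{-1/2})$. Thus $\|Y\|=O_P(1)$ and
$\E'[YX_j]=\theta_i+O_P(n_0^{-1/2})$. The average of $YX_j$ over the third part
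is also $\theta_i+O_P(n_0^{-1/2})$. For large $C_4$, its error is at most
$\beta/4$ with probability $0.9$. Take the median of $C\ell$ blocks and a union
bound over $i$.
\end{proof}

\begin{proposition}[Non-Gaussian estimator]\label{prop:ng}
If $0<\nu\le2$, then $O(\ell/(\beta^2\nu^2))$ observations suffice to recover $G$
with probability at least $1-\delta$, uniformly over $\cM_p(\beta,\nu)$.
\end{proposition}

\begin{proof}
Let $\eps=\nu/C_5$, with $C_5$ large. Use four independent samples of size
$O(k\ell/\eps^2)$: one each for $\wh\Sigma$, the coarse test, the proposals and
the fine test.

Start from $A=\varnothing$. In each round, compute a proposal $F_j$ for every
$j\notin A$, using the graph found so far. Let $\mathcal P$ be the set of $j$ for
which $(j,F_j)$ passes both tests. Add to $A$ those $j\in\mathcal P$ with
$\wh\nu(j,F_j)\ge\nu/2$. If there are none, add all of $\mathcal P$. Each added
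node $j$ receives the parent set $F_j$. Stop when $A=[p]$.

Condition on the first two samples, and assume the events of
Lemma~\ref{lem:sigma} and Proposition~\ref{prop:coarse}. Call $j\notin A$
\emph{ready} if $\pa(j)\subset A$. Define an \emph{ideal run} by the rule above,
with $\mathcal P$ replaced by the set of ready nodes and $F_j$ by $\pa(j)$. It
visits at most $p$ proper ancestral subsets of $[p]$, and these do not depend on
the last two samples.

Apply Proposition~\ref{prop:parents} to the at most $p^2$ pairs $(A,j)$ along the
ideal run. Then condition on the third sample and apply
Proposition~\ref{prop:fine} to the resulting candidates, all of which are proper.
The total failure probability is at most $\delta$. We show that otherwise the
actual run follows the ideal one.

Suppose the two runs agree up to $A$. A ready node has $F_j=\pa(j)$ and lies in
$\mathcal P$. If $j\in\mathcal P$ is not ready, its candidate is incomplete. The
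two tests and Theorem~\ref{thm:rot}(b) then give
$\NonG(Z_j)+\NonG(S)\le C\eps$. For large $C_5$, it follows that
\begin{equation}\label{eq:false}
 \NonG(Z_j)<\nu\qquad\text{and}\qquad\wh\nu(j,F_j)<\nu/2 .
\end{equation}
So the two runs find the same nodes with $\wh\nu\ge\nu/2$.

If there are no such nodes, Proposition~\ref{prop:coarse}(i) shows that every
ready node has margin below $\nu$. A node outside $A$ that is not ready descends
from a ready node, as one sees by following parents outside $A$. By (M4), its
margin is at least $\nu$, and \eqref{eq:false} excludes it from $\mathcal P$.
Hence $\mathcal P$ is exactly the set of ready nodes, and the runs agree in this
case too.
\end{proof}

\section{Matching lower bound}

We use the source family and the forward--reverse pair of
\cite[Sections~5 and~10]{Jin}. A short calculation extends the bound on their
distance to every $\beta$, and independent copies of the pair supply the factor
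$\log p$.

Let $\phi$ be the standard normal density and
$h_\circ(x)=\sin x-\frac12e^{3/2}\sin2x$. This function is odd, bounded and
Lipschitz, and $\int xh_\circ\phi=0$. For $0\le\eta\le1/(2\|h_\circ\|_\infty)$,
\begin{equation}\label{eq:path}
 \phi(x)\{1+\eta h_\circ(x)\}
\end{equation}
is therefore a standardized density with Gaussian even moments. Its margin is
$A_\circ\eta$ for an absolute constant $A_\circ>0$. Set
$\nu_0=A_\circ/(2\|h_\circ\|_\infty)$.

For laws with densities $p_1,p_2$, write $\Aff=\int\sqrt{p_1p_2}$. By Le Cam's
inequality, the Bayes error under equal prior weights for testing one against
the other from $n$ observations is at least $\Aff^{2n}/4$.

\begin{proposition}[Lower bound]\label{prop:lower}
The lower bound in Theorem~\ref{thm:main} holds, also for the subclass described
there.
\end{proposition}

\begin{proof}
Give all sources the density \eqref{eq:path} with $\eta=\nu/A_\circ$. Put
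$z=\max\{\rho,1-\beta^2\}$, so that $\beta^2+z=1+d_\beta$, and let
\[
 A_1=\begin{pmatrix}1&0\\\beta&\sqrt z\end{pmatrix},\qquad
 A_2=\begin{pmatrix}\sqrt z&\beta\\0&1\end{pmatrix}.
\]
The vectors $A_m(Z_1,Z_2)^\top$, $m=1,2$, follow models in $\cM_2(\beta,\nu)$
with opposite edges. The matrices and their inverses are bounded, and
\[
 \|A_1-A_2\|_{\rm op}\le C\beta,\qquad
 \|A_1A_1^\top-A_2A_2^\top\|_{\rm op}=d_\beta .
\]
The two densities are $p_m(x)=\phi_m(x)R(A_m^{-1}x)$. Here $\phi_m$ is the
$N(0,A_mA_m^\top)$ density and
$R(y)=\{1+\eta h_\circ(y_1)\}\{1+\eta h_\circ(y_2)\}$. The function $R$ takes
values in $[1/4,9/4]$, and $\sqrt R$ is $C\eta$-Lipschitz. The Hellinger distance
between centered Gaussians is Lipschitz in the covariance on a compact set of
positive-definite matrices. Hence
\[
 \|\sqrt{p_1}-\sqrt{p_2}\|_2
 \le\tfrac32\|\sqrt{\phi_1}-\sqrt{\phi_2}\|_2
 +C\eta\|A_1^{-1}-A_2^{-1}\|_{\rm op}
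 \le C(d_\beta+\beta\nu).
\]
With $\xi=d_\beta^2+\beta^2\nu^2$, this says that $1-\Aff\le C\xi$. We also have
$\Aff\ge\frac14\int\sqrt{\phi_1\phi_2}\ge1/C$. Together these give
$\Aff\ge e^{-C\xi}$, so the Bayes error for the pair is
$\pi_n\ge\frac14e^{-Cn\xi}$.

Now form $m=\lfloor p/2\rfloor$ independent pairs, with one isolated node if $p$
is odd. Assign each pair one of the two laws, independently and uniformly. Every
resulting model lies in $\cM_p(\beta,\nu)$. The posterior distribution of the
orientations is a product, so no estimator has average success probability above
$(1-\pi_n)^m$.

Success with probability $1-\delta$ thus requires
$m\pi_n\le-\log(1-\delta)\le1.1\delta$. Since $m\ge p/3$ and $p/\delta\ge32$,
\[
 Cn\xi\ge\log\frac p{14\delta}\ge\frac15\log\frac p\delta .
\]
If $\xi=0$, no $n$ satisfies this inequality.
\end{proof}

\section{Completion of the proof and discussion}

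\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lower} gives the lower bound. For the upper bound there is
nothing to prove if $d_\beta=\nu=0$. Otherwise, use Proposition~\ref{prop:cov}
when $d_\beta\ge\beta\nu$ and Proposition~\ref{prop:ng} when $d_\beta<\beta\nu$.
The sample size is $O(\ell/\max\{d_\beta^2,\beta^2\nu^2\})$, which has the order
stated in \eqref{eq:main}.
\end{proof}

\paragraph{Four moments cannot be reduced.}
With fewer moments, rare outliers can create the whole margin while carrying
almost no information about direction.

\begin{proposition}\label{prop:moments}
Let $2<q<4$, $p=2$ and $\beta^2\le1-\rho$. Replace the fourth-moment bound in
(M3) by $\E|Z_j|^q\le K_q$, where $K_q>\int|x|^q\phi$. Then, for small $\nu$ and
$\delta\le1/16$, the sample complexity is at least a constant, depending on $q$
and $K_q$, times $\nu^{-q/(q-2)}\log(1/\delta)$. The exponent $q/(q-2)$ exceeds
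$2$.
\end{proposition}

\begin{proof}
For large $R$, put $\eta=(K_q-\int|x|^q\phi)R^{-q}$ and
$\theta=\eta(R^2-1)/(1-\eta)$. Let each source be $N(0,1-\theta)$ with
probability $1-\eta$, and uniform on $\{-R,R\}$ otherwise. This law is
standardized and satisfies the moment bound. Its margin is at least
$\theta/C-2\eta$, which has order $R^{2-q}$. We can therefore obtain margin at
least $\nu$ with $\eta$ of order $\nu^{q/(q-2)}$.

Since $d_\beta=0$, the matrices in Proposition~\ref{prop:lower} satisfy
$A_1A_1^\top=A_2A_2^\top$. The forward and reverse laws thus both dominate
$(1-\eta)^2N(0,(1-\theta)A_1A_1^\top)$. Every test based on $n$ observations has
worst error at least $(1-\eta)^{2n}/2$.
\end{proof}

\paragraph{Conditioning cannot be dropped.}
The following example is in the spirit of the out-degree lower bound of
\cite{DKY25}.

\begin{proposition}\label{prop:cond}
Replace (M2) by the entrywise bound $|B_{ji}|\le2\beta$. For $\nu\le\nu_0$,
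$\delta\le1/16$ and all large $p$, the sample complexity is then at least
$p\log(1/\delta)/C$.
\end{proposition}

\begin{proof}
Use unit scales and the sources \eqref{eq:path}, and let $m=p-2\ge1/\beta$. Set
$X_1=e_1$ and $X_i=\beta X_1+e_i$ for $1<i<p$. Compare
\[
 X_p=\beta X_1+\beta\sum_{1<i<p}X_i+e_p
 \qquad\text{with}\qquad
 X_p=\Bigl(\beta+\frac1m\Bigr)\sum_{1<i<p}X_i+e_p .
\]
The two graphs differ. Given $X_1,\dots,X_{p-1}$, the two laws of $X_p$ differ by
the translation $m^{-1}\sum_{1<i<p}e_i$, whose variance is $1/m$. The densities
\eqref{eq:path} have bounded Fisher information, so $1-\Aff\le C/m$. Le Cam's
inequality gives the result.
\end{proof}

\paragraph{The margin need not be known.}
Given $n$, use the covariance estimator if $n\ge C\ell/d_\beta^2$. Otherwise run
the estimator of Proposition~\ref{prop:ng} with the value
$\nu_n=(C\ell/(n\beta^2))^{1/2}$, provided that $\nu_n\le2$. The classes shrink
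as $\nu$ increases, so this one rule attains the upper bound for all $\nu$. The
Gaussian form of the weight is also inessential. By Theorem~\ref{thm:rot}(b), the
upper bound holds for any probability density $w$ with a finite twelfth moment,
with $C$ then depending on $w$.

\paragraph{What remains open.}
The admissibility check and the coarse test enumerate sparse sets, so the
estimators may take time $p^{O(\beta^{-2})}$. We do not know whether
\eqref{eq:main} can be attained in polynomial time. We have not determined the
sharp dependence on $\Lambda$. In particular, the in-degree gap in \cite{DKY25}
remains open for ill-conditioned models.

\end{document}
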